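\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\newcommand{\prf}[1]{\medskip\noindent\textbf{Proof of #1}:\ }
\newcommand{\stp}[1]{\medskip\noindent\emph{#1}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{center}
{\bf\large Sprays whose small droplets join the fluid:\\
existence for unbounded data and derivation for large data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
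\end{center}

\begin{abstract}
Benjelloun, Desvillettes and Moussa introduced a spray model in which the droplets created by breakup are counted as part of the gas. They obtained it formally from a Vlasov--Navier--Stokes system with two droplet sizes, and built global weak solutions on $\T^3$ for bounded initial densities. We first extend their theorem to initial densities in $L^{3/2}$. We then justify the derivation in $\R^3$, for large data and on any time interval: when the small radius tends to zero, Leray solutions of the two-size system converge, up to a subsequence, to a weak solution of their model. Without breakup, this gives the limit from the Vlasov--Navier--Stokes system to the inhomogeneous Navier--Stokes equations for Leray solutions, in $\R^3$ and in $\T^3$.
\end{abstract}

\section{Introduction}

A thin spray is a gas carrying droplets of negligible total volume. We consider the one studied in \cite{BDM}. The gas is viscous and incompressible, and acts on the droplets through the Stokes drag. Large droplets break up, at unit rate and without changing velocity, into droplets of radius $\sqrt\ep$.

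Let $\Omega$ be $\T^3=\R^3/\mathbb{Z}^3$ or $\R^3$. We denote by $u(t,x)$ the velocity of the gas, and by $f(t,x,\xi)$ and $g(t,x,\xi)$ the mass distributions of the large and of the small droplets. Their moments are written
\[
m_0f=\int f\dd\xi,\qquad m_1f=\int \xi f\dd\xi,\qquad M_\alpha f=\iint|\xi|^\alpha f\dd\xi\dd x .
\]
With all other constants set to one, the equations are
\begin{align}
&\partial_tf+\xi\cdot\nabla_xf+\nabla_\xi\cdot[(u-\xi)f]=-f,\label{f}\\
&\partial_tg+\xi\cdot\nabla_xg+\ep^{-1}\nabla_\xi\cdot[(u-\xi)g]=f,\label{g}\\
&\partial_tu+u\cdot\nabla u+\nabla p-\Delta u=\int(\xi-u)(f+\ep^{-1}g)\dd\xi,\qquad \dv u=0.\label{u}
\end{align}
When $\ep\to0$, one expects $g$ to converge to $\rho(t,x)\,\delta_{\xi=u(t,x)}$. The formal computation of \cite{BDM} then couples \eqref{f} with
\begin{align}
&\partial_t\rho+\dv(\rho u)=m_0f,\qquad\dv u=0,\label{rho}\\
&\partial_t[(1+\rho)u]+\dv[(1+\rho)u\otimes u]+\nabla p-\Delta u=2m_1f-u\,m_0f.\label{mom}
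\end{align}
We call \eqref{f}, \eqref{rho}, \eqref{mom} the \emph{limit system}. Its energy inequality is, for a.e.\ $t$,
\begin{equation}\label{en}
\frac12M_2f(t)+\frac12\int(1+\rho)|u|^2(t)\dd x+\int_0^t\|\nabla u\|_2^2\dd s+\frac32\int_0^t\!\!\iint|\xi-u|^2f\le E_\inn .
\end{equation}
The main theorem of \cite{BDM} provides a global weak solution on $\T^3$ for data of finite mass and energy with $f_\inn,\rho_\inn\in L^\infty$. That solution has $\rho\in L^\infty_t(L^{5/3}_x)$. Our aim is to remove the boundedness assumptions, and to prove that the limit system does arise from \eqref{f}--\eqref{u}.

Throughout, $T>0$ is arbitrary and $L^p_t(L^q_x)$ means $L^p(0,T;L^q(\Omega))$. The Leray projector is $\P$. For a function $\psi$ on $\R^3$ we put $\psi_\ell=\ell^{-3}\psi(\cdot/\ell)$, and $\varrho$ is an even mollifier supported in the unit ball. The sign $\lesssim$ hides constants that do not depend on $\ep$ or on the approximation parameters.

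\begin{thm}\label{T1}
Let $\Omega=\T^3$. Assume that $f_\inn\ge0$, $\rho_\inn\ge0$, $\dv u_\inn=0$ and
\[
f_\inn\in L^{3/2},\qquad(1+|\xi|^2)f_\inn\in L^1,\qquad\rho_\inn\in L^{3/2},\qquad\sqrt{1+\rho_\inn}\,u_\inn\in L^2 .
\]
Then the limit system has a weak solution on $[0,T]$ with data $f_\inn$, $\rho_\inn$ and $J_\inn=(1+\rho_\inn)u_\inn$, such that $f\in L^\infty_t(L^{3/2}_{x,\xi})$ and $\rho\in L^\infty_t(L^{3/2}_x)$. It satisfies \eqref{en} with $2E_\inn=M_2f_\inn+\int(1+\rho_\inn)|u_\inn|^2$.

If moreover $f_\inn\in L^\infty$ and $\rho_\inn\in L^2$, then $\|f\|_\infty\le e^{2T}\|f_\inn\|_\infty$ and $\rho\in L^\infty_t(L^2_x)$.
\end{thm}

\begin{thm}\label{T2}
Let $\Omega=\R^3$, or let $\Omega=\T^3$ and $f_\inn=0$. Let $u_\inn\in L^2$ be divergence-free. Let $f_\inn\ge0$ and $g^\ep_\inn\ge0$, $0<\ep<1$, be such that $(1+|\xi|^2)(f_\inn+g_\inn^\ep)$ is bounded in $L^1$ and
\begin{equation}\label{hyp}
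f_\inn(x,\xi)\le G(\xi),\qquad g^\ep_\inn(x,\xi)\le G_\ep(\xi-U_\ep(x)).
\end{equation}
Here $G\in L^1\cap L^\infty$, $\|G_\ep\|_1\le C$, $\|G_\ep\|_\infty\le e^{C/\ep}$, and $U_\ep$ is a $C^1$ field with $\|\nabla U_\ep\|_\infty\le1/(10\ep)$. Assume that $m_0g_\inn^\ep\to\rho_\inn$ and $m_1g^\ep_\inn\to j_\inn$ in $\mathcal D'(\Omega)$.

Let $(f_\ep,g_\ep,u_\ep)$ be any Leray solutions of \eqref{f}--\eqref{u} on $[0,T]$ with these data. Every sequence $\ep\to0$ has a subsequence along which
\[
u_\ep\to u\ \text{ in }L^2_t(L^2_{x,\mathrm{loc}}),\qquad f_\ep\rightharpoonup f\ \text{ in }L^\infty\text{ weak-}\star,\qquad g_\ep\rightharpoonup\rho\,\delta_{\xi=u}\ \text{ in }\mathcal D'.
\]
The triplet $(f,\rho,u)$ is a weak solution of the limit system with data $f_\inn$, $\rho_\inn$ and $J_\inn=u_\inn+j_\inn$. It satisfies \eqref{en} with $E_\inn=\limsup E^\ep_\inn$, where $2E^\ep_\inn=M_2(f_\inn+g^\ep_\inn)+\|u_\inn\|_2^2$. Moreover, $\rho\in L^\infty((0,T)\times\Omega)$.
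\end{thm}

\begin{rmk}
A \emph{weak solution} of the limit system is a triplet with $f,\rho\ge0$, for which the total mass and the left-hand side of \eqref{en} are bounded, and which solves the equations in the sense of distributions. Test functions are compactly supported in $0\le t<T$, and are divergence-free for \eqref{mom}. The initial values of $f$, $\rho$ and $(1+\rho)u$ in this formulation are $f_\inn$, $\rho_\inn$ and $J_\inn$.

A \emph{Leray solution} of \eqref{f}--\eqref{u} is a distributional solution in the same sense, with $f,g\ge0$ in $L^\infty_t(L^1\cap L^\infty)$, such that for a.e.\ $t$
\begin{equation}\label{enep}
\frac12M_2(f+g)(t)+\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2+\int_0^t\!\!\iint|\xi-u|^2(f+\ep^{-1}g)\le E^\ep_\inn .
\end{equation}
This is the usual class for Vlasov--Navier--Stokes systems \cite{BDGM,HM}.
\end{rmk}

\begin{rmk}
Theorem \ref{T2} needs no smallness, no smoothness and no preparation of the data. For example, $f_\inn$ and $g_\inn^\ep=g_\inn$ may be any nonnegative bounded functions with compact support. Well-prepared data are also covered. Given $0\le\rho_\inn\in L^1\cap L^\infty$, take $g^\ep_\inn=\rho_\inn(x)\varrho_\ep(\xi-U_\ep(x))$ with $U_\ep=u_\inn*\varrho_{\ep^{1/3}}$ and $\ep$ small. Then $J_\inn$ and $E_\inn$ are those of Theorem \ref{T1}.
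\end{rmk}

\begin{rmk}
Two natural statements are not proved here. The first is Theorem \ref{T1} under finite mass and energy alone. Below the exponent $3/2$, the embedding $H^1\subset L^6$ no longer prevents the concentration of $\rho|u|^2$. The second is Theorem \ref{T2} on $\T^3$ with $f_\inn\ne0$. The only step that we cannot carry out in that case is Lemma \ref{fan}.
\end{rmk}

Weak solutions of the Vlasov--Navier--Stokes system go back to \cite{AB,BDGM}, and those of the inhomogeneous Navier--Stokes equations to \cite{AKM,Si,Li}. For the latter equations, unbounded densities are not new in themselves; see \cite{Li,De} and, in dimension two, \cite{AMS}. The point in Theorem \ref{T1} is to control the source $m_0f$, for which the usual interpolation of moments would require $f_\inn\in L^3$. We apply instead Serre's compensated integrability \cite{Se} to each level set of $f$. Serre's theory has recently been used to estimate the density in the Vlasov--Poisson system \cite{Wa}.

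High friction limits have mostly been studied with a Fokker--Planck term, which provides an entropy bound; see \cite{GJV} and the recent works \cite{FLQW,LW}. Without such a term, H\"ofer \cite{Ho} treated the inertialess limit of the Vlasov--Stokes system. The work closest to Theorem \ref{T2} is that of Han-Kwan and Michel \cite{HM}. They derive the inhomogeneous Navier--Stokes equations on $\T^3$ for regular, well-prepared data with $g^\ep_\inn$ small in $L^1_\xi(L^\infty_x)$. Their result holds for short times, and for all times under further smallness assumptions. They also consider mixtures of the type introduced in \cite{BDM}. We know of no earlier result for large Leray solutions, even when $f=0$.

The difficulty is that inertial droplets can cluster, so that \eqref{enep} gives no bound on $m_0g$ beyond $L^1$. We prove that all the small droplets, except for a mass $O(\ep)$, have a bounded density. For this we combine the change of variables in velocity of \cite{BD,HMM,HM}, used there for Lipschitz fields, with maximal function estimates along trajectories as in \cite{CDL}. The exceptional droplets could still carry an energy of order one, at speeds of order $\ep^{-1/2}$. We do not exclude this. We show instead that the force they exert on the gas tends weakly to zero.

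Section 2 deals with a regularized limit system. Section 3 contains a stability result, used for both theorems, and the proof of Theorem \ref{T1}. The small droplets are split into two families in Section 4, and the exceptional family is studied in Section 5. Theorem \ref{T2} is proved in Section 6. Three auxiliary inequalities are gathered in the Appendix.

\section{Existence and bounds for a regularized system}

In this section $\Omega=\T^3$, and the data are those of Theorem \ref{T1}.

\subsection{The regularized system}

By truncation and mollification, which increase no $L^p$ norm, we choose nonnegative $f^n_\inn\in C_c^\infty$ and $\rho^n_\inn\in C^\infty$ such that
\[
f_\inn^n\to f_\inn\ \text{ in }L^{3/2}\cap L^1((1+|\xi|^2)\dd x\dd\xi),\qquad\rho^n_\inn\to\rho_\inn\ \text{ in }L^{3/2}\cap L^1(|u_\inn|^2\dd x).
\]
Let $\Pi_n$ be the projection on the frequencies of size at most $N_n$, where $N_n\to\infty$ so fast that $\|\rho_\inn^n\|_\infty\|\Pi_nu_\inn-u_\inn\|_2^2\to0$. Then $\sqrt{1+\rho^n_\inn}\,\Pi_nu_\inn\to\sqrt{1+\rho_\inn}\,u_\inn$ in $L^2$. Hence the initial energies converge to $E_\inn$, and the initial momenta converge to $J_\inn$ in $L^1$.

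We use the semi-Galerkin scheme of \cite{AKM}. We look for $u=\Pi_n\P u$, keep \eqref{f} and \eqref{rho}, and replace \eqref{mom} by
\begin{equation}\label{gal}
\Pi_n\P\big\{(1+\rho)(\partial_tu+u\cdot\nabla u)-\Delta u-2(m_1f-u\,m_0f)\big\}=0,\qquad u(0)=\Pi_nu_\inn .
\end{equation}
By \eqref{rho}, this is the projection of \eqref{mom} by $\Pi_n\P$.

\begin{prop}\label{reg}
The regularized system has a classical solution $(f_n,\rho_n,u_n)$ on $[0,T]$, with $f_n,\rho_n\ge0$ and $f_n$ compactly supported. It satisfies \eqref{en} with equality, for its own initial energy. Moreover $\|f_n(t)\|_q=e^{(2-3/q)t}\|f_\inn^n\|_q$ for $1\le q\le\infty$.
\end{prop}

\prf{Proposition \ref{reg}}
The range $\mathcal V$ of $\Pi_n\P$ has finite dimension. Given $u\in C([0,\tau];\mathcal V)$, we solve \eqref{f} and \eqref{rho} by characteristics. In the uniform norm, $\rho$, $m_0f$ and $m_1f$ are then locally Lipschitz functions of $u$. The operator $\Pi_n\P(1+\rho)$ is at least the identity on $\mathcal V$, so \eqref{gal} can be solved for $\partial_tu$. Picard's iteration gives a local solution.

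Multiply \eqref{gal} by $u$ and \eqref{f} by $|\xi|^2/2$, and use \eqref{rho}. The energy equality follows from
\[
2(\xi-u)\cdot u+\tfrac12|u|^2+\xi\cdot(u-\xi)-\tfrac12|\xi|^2=-\tfrac32|\xi-u|^2 .
\]
It bounds $u$ in $\mathcal V$, hence the support of $f$ and the $C^1$ norms of $f$ and $\rho$. The solution therefore extends to $[0,T]$. Finally, $f$ is multiplied by $e^{2t}$ along the characteristics, whose Jacobian is $e^{-3t}$.
\fin

\subsection{Uniform bounds on the densities}

\begin{Lem}\label{L2}
Let $F$ solve \eqref{f} with $u=u_n$ and a compactly supported datum $0\le F_\inn\le\lambda$. Put $m=M_0F_\inn$ and $e=m+M_2F_\inn+\int_0^T\!\iint|\xi-u|^2F$. Then
\[
\int_0^T\!\!\int(m_0F)^2\dd x\dd t\le C_T\,\lambda^{2/3}m^{1/3}e .
\]
\end{Lem}

\prf{Lemma \ref{L2}}
We have $\frac{d}{dt}M_2F\le\iint|\xi-u|^2F$. Thus $M_2F\le e$ and $M_1F\le(me)^{1/2}$ at all times. Cut $(0,T)$ into $\lceil(e/m)^{1/2}\rceil$ equal intervals $I$. Fix $0\le\chi\in C_c^\infty(\R^3)$ equal to $1$ on a period cell, and set
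\[
S=\one_I(t)\,\chi(x)\int(1,\xi)\otimes(1,\xi)\,F\dd\xi .
\]
The first two moments of \eqref{f} give the space-time divergence of $S$. Its first component is a measure of mass $\lesssim m+|I|(me)^{1/2}\lesssim m$. The other three have mass
\[
\lesssim(me)^{1/2}+|I|e+\int_I\!\iint|\xi-u|F\lesssim(me)^{1/2}+\int_I\!\iint|\xi-u|F .
\]
By Lemma \ref{serre}, the sum over $I$ of $\int(\det S)^{1/3}$ is $\lesssim m^{1/3}e$.

Where $\one_I\chi=1$, we have $\det S=(m_0F)^4\det\Sigma$, with $\Sigma$ the covariance matrix of the probability density $F/m_0F$. By Chebyshev's inequality, half of this probability lies in an ellipsoid of volume $C(\det\Sigma)^{1/2}$. Hence $m_0F\lesssim\lambda(\det\Sigma)^{1/2}$, and $(m_0F)^2\lesssim\lambda^{2/3}(\det S)^{1/3}$.
\fin

\begin{prop}\label{equi}
We have $\sup_n\|(\rho_n-K)_+\|_{L^\infty_t(L_x^{3/2})}\to0$ when $K\to\infty$. If $f_\inn\in L^\infty$ and $\rho_\inn\in L^2$, then $\rho_n$ is bounded in $L^\infty_t(L^2_x)$.
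\end{prop}

\prf{Proposition \ref{equi}}
We first note that, for nonnegative numbers $y_j$,
\begin{equation}\label{seq}
\Big(\sum_jy_j\Big)^{3/2}\lesssim Y:=\sum_j\big(2^{-j/2}y_j^2+2^{j/2}y_j\big).
\end{equation}
Indeed $\sum_{j\le i}y_j\lesssim2^{i/4}Y^{1/2}$ and $\sum_{j>i}y_j\le2^{-i/2}Y$, and we choose $2^i$ comparable to $Y^{2/3}$.

Fix an integer $J$. Split $f^n_\inn$ into its restrictions to $\{f_\inn^n\le2^J\}$ and to the sets $\{2^{j-1}<f^n_\inn\le2^j\}$, $j>J$. Since \eqref{f} is linear for given $u_n$, we obtain $f_n=F_J+\sum_{j>J}F_j$. Let $\mathsf m_j$ and $e_j$ be the quantities of Lemma \ref{L2} for $F_j$. Then $\sum e_j\lesssim1$ and
\[
\sum_{j>J}2^{j/2}\mathsf m_j\lesssim\alpha_J:=\sup_n\iint_{f^n_\inn>2^J}(f^n_\inn)^{3/2},
\]
and $\alpha_J\to0$ when $J\to\infty$. Lemma \ref{L2} bounds $m_0F_J$ in $L^2_{t,x}$ by a constant $C_J$. With \eqref{seq}, it also gives
\[
\int_0^T\!\!\int\Big(\sum_{j>J}m_0F_j\Big)^{3/2}\lesssim\sum_{j>J}\Big((2^{j/2}\mathsf m_j)^{1/3}e_j+2^{j/2}\mathsf m_j\Big)\lesssim\alpha_J^{1/3}+\alpha_J .
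\]
Therefore $(m_0f_n-K)_+\to0$ in $L^{3/2}_{t,x}$ when $K\to\infty$, uniformly in $n$. The flow of $u_n$ preserves volume, so
\[
\|(\rho_n(t)-(1+T)K)_+\|_{3/2}\le\|(\rho^n_\inn-K)_+\|_{3/2}+\int_0^T\|(m_0f_n-K)_+\|_{3/2}\dd s .
\]
This proves the first claim. The second follows from $\|\rho_n(t)\|_2\le\|\rho_\inn^n\|_2+\int_0^T\|m_0f_n\|_2$ and Lemma \ref{L2} with $F=f_n$.
\fin

\section{Passage to the limit and proof of Theorem \ref{T1}}

We allow error terms in the next statement, because they will be needed in Section 6. The operator $\Pi_n$ is either the identity or, on $\T^3$, the projection of Section 2.

\begin{prop}\label{stab}
Let $f_n,\rho_n\ge0$ and $u_n=\Pi_n\P u_n$ satisfy the following conditions.
\begin{itemize}
\item[(i)] The left-hand side of \eqref{en}, $M_0f_n$, $\|f_n\|_{3/2}$ and $\|\rho_n\|_1$ are bounded uniformly in $t$ and $n$.
\item[(ii)] $\omega(K):=\sup_n\|(\rho_n-K)_+\|_{L^\infty_t(L^{3/2}_x)}$ tends to $0$ when $K\to\infty$.
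\item[(iii)] The pair $(f_n,u_n)$ solves \eqref{f} and, with $J_n=(1+\rho_n)u_n+r^1_n$,
\begin{gather*}
\partial_t\rho_n+\dv(\rho_nu_n+r_n^1)=m_0f_n+r^2_n,\\
\Pi_n\P\big\{\partial_tJ_n+\dv[(1+\rho_n)u_n\otimes u_n+r_n^3]-\Delta u_n-2m_1f_n+u_nm_0f_n-r^4_n\big\}=0 .
\end{gather*}
Here $r_n^1,r_n^2,r_n^3\to0$ in $L^1_{t,x}$, while $r^4_n$ is bounded in $L^2_t(L^1_x)$ and tends to $0$ in $\mathcal D'((0,T)\times\Omega)$. The initial values of $f_n,\rho_n,J_n$ converge in $\mathcal D'$ to $f_\inn,\rho_\inn,J_\inn$.
\end{itemize}
Then, up to a subsequence, $u_n\to u$ in $L^2_t(L^2_{x,\mathrm{loc}})$ and $(f_n,\rho_n)\rightharpoonup(f,\rho)$ in $L^\infty_t(L^{3/2})$ weak-$\star$. The limit is a weak solution of the limit system with these data. Each term on the left of \eqref{en}, integrated against a nonnegative continuous function of $t$, is lower semicontinuous along the subsequence.
\end{prop}

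\prf{Proposition \ref{stab}}
Weak limits exist by (i) and (ii). We extract subsequences without further mention.

\stp{Fact 1: $u_n\to u$ in $L^2_t(L^2_{x,\mathrm{loc}})$ and almost everywhere.}
We estimate time translations, as in \cite{AKM,Si}, and drop the index $n$. Put $Dw(t)=w(t+\tau)-w(t)$ and $w^\ell=w*\varrho_\ell$. We multiply the identity
\[
(1+\rho(t+\tau))\,Du=DJ-Dr^1-(D\rho)\,u(t)
\]
by $Du^\ell$ and integrate over $(0,T-\tau)\times\Omega$.

The field $Du^\ell(t)$ is invariant under $\Pi_n\P$ and bounded in $H^3$ by $C_\ell$. The function $u^\ell(t)\cdot Du^\ell(t)$ is bounded in $W^{1,\infty}$ by $C_\ell$. Using them as test functions between the times $t$ and $t+\tau$, we get
\[
\Big|\iint DJ\cdot Du^\ell\Big|+\Big|\iint(D\rho)\,u^\ell\cdot Du^\ell\Big|\le C_\ell\,\tau .
\]
Next, if $w$ and $w'$ are bounded in $L^2_t(H^1_x)$, the inequality $\rho\le K+(\rho-K)_+$ and the embedding $H^1\subset L^6$ give
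\[
\iint(1+\rho)|w-w^\ell||w'|\lesssim(1+K)\ell+\omega(K).
\]
This allows us to replace $Du^\ell$ by $Du$ on the left of the identity, and $u(t)$ by $u^\ell(t)$ on the right. We obtain
\[
\|Du_n\|^2_{L^2_{t,x}}\lesssim\omega(K)+(1+K)\ell+C_\ell\big(\tau+\|r^1_n\|_{L^1}\big).
\]
Hence $Du_n\to0$ in $L^2_{t,x}$ when $\tau\to0$, uniformly in $n$. Since $u_n$ is bounded in $L^2_t(H^1_x)$, the Riesz--Fr\'echet--Kolmogorov theorem proves Fact 1.

\stp{Fact 2: $\rho_nu_n\rightharpoonup\rho u$ and $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$.}
Let $\rho^K$ be the weak-$\star$ limit of $\min(\rho_n,K)$, for $K$ an integer. By Fact 1, both convergences hold with $\min(\rho_n,K)$ and $\rho^K$ in place of $\rho_n$ and $\rho$. Since $\|\rho-\rho^K\|_{L^\infty_t(L^{3/2}_x)}\le\omega(K)$, the remainders are $O(\omega(K))$ in $L^1_{t,x}$.

\stp{Fact 3: the kinetic terms converge.}
Let $\Phi(t,x,\xi,w)$ be continuous with compact support. Then $\Phi(t,x,\xi,u_n)\to\Phi(t,x,\xi,u)$ in $L^3$, so that
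\[
\int\Phi(t,x,\xi,u_n)f_n\to\int\Phi(t,x,\xi,u)f .
\]
By monotone approximation, the integral is lower semicontinuous for every continuous $\Phi\ge0$. The same argument applies to $\rho_n$, and this proves the last claim of the proposition. Finally, $(1+|\xi|^2+|u_n|^2)f_n$ is bounded in $L^1$. The convergence therefore extends to all $\Phi$ with compact support in $x$ and at most linear growth in $(\xi,w)$.

\medskip
The bound on $r^4_n$ in $L^2_t(L^1_x)$ shows that it also tends to $0$ against test functions that do not vanish at $t=0$. We can thus pass to the limit in every term of the weak formulation.
\fin

\prf{Theorem \ref{T1}}
By Propositions \ref{reg} and \ref{equi}, Proposition \ref{stab} applies to the regularized solutions, with no error terms. Inequality \eqref{en} and the other bounds follow by lower semicontinuity.
\fin

\section{Splitting of the small droplets}

From now on the assumptions are those of Theorem \ref{T2}. We drop the index $\ep$ in this section and in the next one.

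We use the following result of DiPerna and Lions \cite{DL}. Suppose that a vector field $b(t,y)$ lies in $L^1_t(W^{1,1}_{\mathrm{loc}})$, has bounded divergence, and satisfies $|b|/(1+|y|)\in L^1_t(L^1)+L^1_t(L^\infty)$. Then it has a flow, almost all of whose trajectories solve $y'=b(t,y)$. Solutions of the linear transport equation in $L^\infty_t(L^1\cap L^\infty)$ are unique, and are given by the usual formulas along this flow.

The fields of \eqref{f} and \eqref{g} satisfy these conditions. Indeed, the integral of $|u|/(1+|\xi|)$ over $\{|u|>1+|\xi|\}$ is $\lesssim\|u\|^3_{L^3_{t,x}}$. In particular the total mass is conserved, $\|f\|_\infty\lesssim1$, and $\|g\|_\infty\le e^{C_1/\ep}$ for some $C_1\ge1$. We regard $g$ as made of droplets born at time $0$ with distribution $g_\inn$, or at time $s$ with distribution $f(s)\dd s$. After birth they obey
\[
X'=V,\qquad\ep V'=u(t,X)-V .
\]

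\begin{prop}\label{split}
There are decompositions $g_\inn=g^\flat_\inn+g_\inn^\sharp$ and $f=f^\flat+f^\sharp$ into nonnegative functions with the following property. Let $g^\flat$ and $g^\sharp$ solve \eqref{g} with data $g_\inn^\flat$, $g_\inn^\sharp$ and sources $f^\flat$, $f^\sharp$. Then $g=g^\flat+g^\sharp$ and
\[
\|m_0g^\flat\|_{L^\infty_{t,x}}\lesssim1,\qquad M_0g^\sharp_\inn+\int_0^TM_0f^\sharp\dd s\lesssim\ep .
\]
\end{prop}

Equation \eqref{u} plays no role in the proof, and the constants depend on $u$ only through $\|\nabla u\|_{L^2_{t,x}}$. We may therefore assume that $u$ is smooth with bounded derivatives. To see this, fix $\ep$, mollify $u$, and solve \eqref{f}, \eqref{g} with the mollified fields. All the functions in the statement stay bounded in $L^\infty$. Their weak-$\star$ limits satisfy the same bounds and solve the linear equations with the field $u$. Uniqueness identifies the sums with $f$ and $g$.

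Let $\Lambda(t,\cdot)$ be a suitable constant multiple of the Hardy--Littlewood maximal function of $|\nabla u(t)|$. On the torus we lift everything to $\R^3$. It is classical (see \cite{St,CDL}) that
\begin{equation}\label{lusin}
|\nabla u|\le\Lambda,\qquad|u(t,x)-u(t,y)|\le(\Lambda(t,x)+\Lambda(t,y))|x-y|,\qquad\|\Lambda\|_{L^2((0,T)\times\Omega)}\lesssim1 .
\end{equation}

\subsection{Two estimates on backward characteristics}

Set $c_0=10^{-4}$. Matrices are measured in the operator norm.

\begin{Lem}\label{ric}
Let $\Gamma$ be a bounded measurable $3\times3$ matrix function on $[0,\tau_1]$, with $\ep\int|\Gamma|^2\le4c_0$. Let
\[
P'=-S,\qquad\ep S'=S-\Gamma P,\qquad P(0)=0,\qquad S(0)=\Id .
\]
Then $S$ is invertible and $P=-\ep ZS$, where $|Z-b\,\Id|\le b/10$ and $b(\tau)=1-e^{-\tau/\ep}$. If $\operatorname{tr}\Gamma=0$, then $\det S(\tau)\ge\frac12e^{3\tau/\ep}$.
\end{Lem}

\prf{Lemma \ref{ric}}
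Let $Z$ solve $\ep Z'+Z+\ep Z\Gamma Z=\Id$ with $Z(0)=0$. Then
\[
E(\tau):=Z-b\,\Id=-\int_0^\tau e^{-(\tau-\sigma)/\ep}Z\Gamma Z\dd\sigma .
\]
The bound $|Z|\le2b$ holds for small $\tau$. As long as it holds, the Cauchy--Schwarz inequality gives $|E|\le4b\sqrt{2c_0}<b/10$. It therefore holds on all of $[0,\tau_1]$.

The solution of $S'=(\ep^{-1}\Id+\Gamma Z)S$ with $S(0)=\Id$ is invertible, and together with $P=-\ep ZS$ it solves the given system. If $\operatorname{tr}\Gamma=0$, then $\log\det S=3\tau/\ep+\int_0^\tau\operatorname{tr}(\Gamma E)$. Young's inequality gives $\|E\|_2\le4\ep\|\Gamma\|_2$, so the last integral is at most $48c_0$ in absolute value.
\fin

The second estimate bounds the integral of $f$ over graphs that are close to a fiber $\{x\}\times\R^3$.

\begin{Lem}\label{fan}
Let $\Omega=\R^3$, $0<s\le T$ and $\kappa>0$. Let $H\subset\R^3$ be measurable, and let $Y:H\to\R^3$ satisfy
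\[
|Y(\eta)-Y(\eta')+\kappa(\eta-\eta')|\le\kappa|\eta-\eta'|/10 .
\]
Then, uniformly in $\kappa$, $H$ and $Y$,
\[
\int_Hf(s,Y(\eta),\eta)\dd\eta\lesssim1+L(s)^2,\qquad\text{where }\ L(s)=\int_0^s\tau^{-1/2}\|\Lambda(s-\tau)\|_2\dd\tau .
\]
\end{Lem}

\prf{Lemma \ref{fan}}
Let $(X,V)(\tau;\eta)$ be the value at time $s-\tau$ of the characteristic of \eqref{f} that passes through $(Y(\eta),\eta)$ at time $s$. Thus $X'=-V$ and $V'=V-u$. Put $a(\tau)=\kappa+e^\tau-1\ge\tau$ and
\[
H_\tau=\Big\{\eta\in H:\int_0^\tau a(\sigma)\Lambda(s-\sigma,X(\sigma;\eta))\dd\sigma\le\frac1{40}\Big\}.
\]
Take two points of $H_\tau$, and denote differences by $\delta$. As long as $|\delta X|\le2a|\delta\eta|$, \eqref{lusin} gives $\int|\delta u|\le|\delta\eta|/10$. Integrating the two differential equations, we deduce
\[
|\delta V(\sigma)-e^\sigma\delta\eta|\le e^\sigma|\delta\eta|/10,\qquad|\delta X(\sigma)+a(\sigma)\delta\eta|\le a(\sigma)|\delta\eta|/10 .
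\]
By continuity, these inequalities hold for all $\sigma\le\tau$. So on $H_\tau$ the maps $V(\tau;\cdot)$ and $X(\tau;\cdot)$ multiply distances by at least $0.9$ and $0.9\,a(\tau)$ respectively.

Since $f(s,Y(\eta),\eta)\le e^{2s}G(V(s;\eta))$, the integral over $H_s$ is $\lesssim\|G\|_1$. For $\eta\in H\setminus H_s$ we have
\[
\int_0^sa(\tau)\Lambda(s-\tau,X(\tau;\eta))\one_{H_\tau}(\eta)\dd\tau=\frac1{40}.
\]
We take the $L^2$ norm in $\eta$, and use Minkowski's inequality and the change of variables $X(\tau;\cdot)$. This gives
\[
|H\setminus H_s|^{1/2}\lesssim\int_0^sa(\tau)\,a(\tau)^{-3/2}\|\Lambda(s-\tau)\|_2\dd\tau\le L(s).
\]
The lemma follows because $f$ is bounded.
\fin

\subsection{Construction of the splitting}

\prf{Proposition \ref{split}}
We call a droplet born at time $s$ \emph{good at time $t\ge s$} if
\[
\ep\int_s^t\Lambda(\sigma,X(\sigma))^2\dd\sigma\le c_0 .
\]
Let $\rho_*(t,x)$ be the spatial density of the droplets that are good at time $t$. We claim that $\rho_*\lesssim1$.

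Fix $(t,x)$, and let $(X,V)(\sigma;\xi)$ be the characteristic of \eqref{g} through $(x,\xi)$ at time $t$. Let $\Xi_s$ be the set of $\xi$ for which it satisfies the above inequality. Then
\[
\rho_*(t,x)=e^{3t/\ep}\int_{\Xi_0}g_\inn(X(0),V(0))\dd\xi+\int_0^te^{3(t-s)/\ep}\int_{\Xi_s}f(s,X(s),V(s))\dd\xi\dd s .
\]
We apply Lemma \ref{ric} twice, in the variable $\tau=t-\sigma$. First, $(\partial_\xi X,\partial_\xi V)$ solves its system with $\Gamma=\nabla u(\sigma,X)$, which is trace-free. Hence $\det\partial_\xi V(s)\ge\frac12e^{3(t-s)/\ep}$ on $\Xi_s$.

Second, consider the difference $(\delta X,\delta V)$ of two characteristics issued from $\Xi_s$. It solves the same linear equations with $\Gamma=\delta u\otimes\delta X/|\delta X|^2$, taken to be $0$ where $\delta X=0$. By \eqref{lusin}, $\ep\int|\Gamma|^2\le4c_0$. Hence $\xi\mapsto\eta=V(s;\xi)$ is injective on $\Xi_s$, and
\[
|\delta X(s)+\kappa\,\delta V(s)|\le\kappa|\delta V(s)|/10,\qquad\kappa=\ep\, b(t-s)\le\ep .
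\]
So $X(s)=Y(\eta)$ with $Y$ as in Lemma \ref{fan}. After this change of variables, the second term of $\rho_*$ is $\lesssim\int_0^T(1+L(s)^2)\dd s\lesssim1$, by Young's inequality. On the torus that term is absent.

For the first term we use the variable $V(0)-U_\ep(X(0))$. Since $\ep\|\nabla U_\ep\|_\infty|Z|\le0.11$, it is still injective on $\Xi_0$, with Jacobian at least $\frac14e^{3t/\ep}$. By \eqref{hyp}, the first term is at most $4\|G_\ep\|_1$. The claim is proved.

We give the label $\flat$ to the droplets that are good at time $T$, and the label $\sharp$ to the others. Then $m_0g^\flat\le\rho_*$. For each $\sharp$ droplet, the integral of $\ep\Lambda^2$ over the times at which it is good equals $c_0$. The total mass of these droplets is thus at most
\[
\frac\ep{c_0}\int_0^T\!\!\int\Lambda^2\rho_*\dd x\dd t\lesssim\ep .
\]
\fin

\section{The force exerted by the exceptional droplets}

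\begin{prop}\label{force}
The force $F^\sharp=\ep^{-1}\int(\xi-u)g^\sharp\dd\xi$ is bounded in $L^2_t(L^1_x)$, and tends to $0$ in $\mathcal D'((0,T)\times\Omega)$ when $\ep\to0$.
\end{prop}

The bound follows from \eqref{enep}, from $M_0g^\sharp\lesssim\ep$, and from the Cauchy--Schwarz inequality. The convergence takes the rest of this section. Slow droplets carry a negligible momentum flux, so only the fast ones matter. The gas moves with the fast droplets, so they must be concentrated at small scales, where the gas can withstand little force. To use this, we approximate a cutoff to the fast droplets by a sum of small-scale bumps, and estimate the force on each bump through \eqref{u}.

We fix a vector field $\varphi\in C_c^\infty((0,T)\times\Omega)$, and $\ep$ is always assumed small.

\subsection{Reduction to fast droplets}

We label each $\sharp$ droplet by its time, position and velocity of birth. Labels are denoted by $a$ or $b$, and carry the measure $\nu=\ep^{-1}(\delta_{s=0}\otimes g^\sharp_\inn+f^\sharp\dd s)$. We extend each trajectory $(X_a,V_a)$ to $[0,T]$ by uniform motion before birth. Put $h_a=V_a-u(t,X_a)$ after birth and $h_a=0$ before. Then
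\[
\ep V_a'=-h_a,\qquad\iint\varphi\cdot F^\sharp\dd x\dd t=\iint\varphi(t,X_a)\cdot h_a\dd\nu\dd t .
\]
By \eqref{enep} and Proposition \ref{split},
\begin{equation}\label{ea}
\int(1+e_a)\dd\nu\lesssim1,\qquad e_a:=\ep|V_a(0)|^2+\int_0^T(|h_a|^2+\ep|V_a|^2)\dd t .
\end{equation}
The labels with $e_a>\ep^{-1/10}$ have measure $\lesssim\ep^{1/10}$. We call their force $F_1$, and from now on we restrict $\nu$ to the other labels. For these,
\[
|V_a|^2\le|V_a(0)|^2+2\ep^{-1}\|V_a\|_{L^2_t}\|h_a\|_{L^2_t}\le3\ep^{-8/5},\qquad|V_a(t)-V_a(t')|\le\ep^{-21/20}|t-t'|^{1/2}.
\]
Consequently, if $\ell\le\ep^{9/10}$ and $|t-t'|\le2\ell^2$,
\begin{equation}\label{static}
|X_a(t)-X_a(t')|\le\ell,\qquad\sqrt\ep\,|V_a(t)-V_a(t')|\le2\ep^{7/20}.
\end{equation}

Let $\nu_t$ be the image of $\nu$ under $a\mapsto X_a(t)$, and let $\mu=\nu_t(\mathrm dx)\dd t$. The force of the remaining droplets has the form $\bar h\mu$, with $\|\bar h\|_{L^2(\mu)}\lesssim1$. Equation \eqref{u} reads
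\begin{equation}\label{stokes}
\partial_tu-\Delta u=\P(\bar h\mu+F),\qquad F=F_1+F_2+F_3,
\end{equation}
where $F_2=\ep^{-1}\int(\xi-u)g^\flat\dd\xi$ and $F_3=m_1f-u\,m_0f-u\cdot\nabla u$. We have
\begin{equation}\label{Fi}
\|F_1\|_{L^1_{t,x}}\lesssim\ep^{1/20},\qquad\|F_2\|_{L^2_{t,x}}\lesssim\ep^{-1/2},\qquad\|F_3\|_{L^{5/4}_{t,x}}\lesssim1 .
\end{equation}
These bounds follow from \eqref{enep} and H\"older's inequality. For $F_2$ we use $m_0g^\flat\lesssim1$. For $F_3$ we use that $u$ and $(m_0f)^{1/2}$ are bounded in $L^{10/3}_{t,x}$, the latter because $\|f\|_\infty$ and $M_2f$ are bounded.

Let $\vartheta>0$. Choose $\beta\in C_c^\infty(B(0,\vartheta);\R^3)$ with $|\beta|\le\vartheta$ and $\beta(w)=w$ near $0$. Integrating the time derivative of $\varphi(t,X_a)\cdot\beta(\sqrt\ep V_a)$ gives
\[
\iint\varphi\cdot\nabla\beta(\sqrt\ep V_a)h_a\dd\nu\dd t=\sqrt\ep\iint(\partial_t\varphi+V_a\cdot\nabla\varphi)\cdot\beta(\sqrt\ep V_a)\dd\nu\dd t=O(\sqrt\ep\,\vartheta+\vartheta^2).
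\]
The matrix function $\theta=\Id-\nabla\beta$ is bounded and Lipschitz, and $\theta(0)=0$. Since $\vartheta$ is arbitrary, it is enough to prove, for fixed $\theta$, that
\begin{equation}\label{goal}
\iint\varphi(t,X_a)\cdot\Theta_ah_a\dd\nu\dd t\longrightarrow0,\qquad\text{where }\ \Theta_a(t)=\theta(\sqrt\ep V_a(t)).
\end{equation}
Constants may now depend on $\varphi$ and $\theta$. We set $v=\theta(\sqrt\ep u)$, so that $\|v\|_{L^2_t(H^1_x)}\lesssim\sqrt\ep$.

\subsection{Regular cells and the local balance of forces}

Let $R\ge16$ be a universal integer, fixed in the proof of Lemma \ref{bal}. Choose $\ell_0\in[\frac12\ep^{9/10},\ep^{9/10}]$ with $1/\ell_0$ an integer, and set $\ell_k=R^{-k}\ell_0$. Let $n$ be the first index with $\ell_n\le e^{-C_1/\ep}$. Then $n\lesssim1/\ep$. For $z=(t,x)$ define
\[
d_k(z)=\nu_t(B(x,\ell_k))/\ell_k .
\]
We always have $d_k\le Rd_{k-1}$ and $d_0\lesssim1/\ell_0$. For $1\le k\le n$, we say that $z$ is \emph{$k$-regular} if $d_k(z)>\frac12d_{k-1}(z)$.

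The \emph{cells} of generation $k$ are the products of an interval of the grid of step $\ell_k^2$ and a cube of the grid of step $\ell_k$. We only consider those that meet the support of $\varphi$. A cell $Q$ is \emph{regular} if it contains a $k$-regular point.

Given a parameter $A\ge1$, we choose in each regular cell a $k$-regular point $z_Q=(t_Q,x_Q)$, and put $d_Q=d_k(z_Q)$. If the choice can be made with $d_Q\ge A$, we do so and call $Q$ \emph{dense}. Otherwise we call $Q$ \emph{light}, and take $d_Q$ to be at least half the supremum of $d_k$ over the $k$-regular points of $Q$. Writing $\ell=\ell_Q=\ell_k$, we set
\[
Q'=\{|t-t_Q|\le\ell^2,\ |x-x_Q|\le R\ell/4\},\qquad Q^*=\{|t-t_Q|<2\ell^2,\ |x-x_Q|<R\ell/2\}.
\]
Then $Q\subset Q'\subset Q^*$, and the sets $Q^*$ of one generation have bounded overlap. By \eqref{static} and regularity, for $|t-t_Q|<2\ell^2$,
\begin{equation}\label{mass}
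\nu_t(B(x_Q,2\ell))\ge d_Q\ell,\qquad\nu_t(B(x_Q,R\ell/2))\le2Rd_Q\ell .
\end{equation}
In particular,
\begin{equation}\label{mass2}
d_Q\ell^3\le\mu(Q')\le\mu(Q^*)\lesssim d_Q\ell^3,\qquad\sum_{Q\text{ regular of generation }k}d_Q\ell^3\lesssim1 .
\end{equation}
Put $[\psi]_k=\ell_k\|\nabla_x\psi\|_\infty+\ell_k^2\|\partial_t\psi\|_\infty$. We say that $\psi$ is \emph{adapted} to $Q$ if it vanishes outside $Q^*$ and $\|\psi\|_\infty+[\psi]_k\le1$.

\begin{Lem}\label{bal}
There are numbers $\alpha_Q$, indexed by the regular cells of all generations, such that $\sum\alpha_Q^2\lesssim1$ and, for every field $\psi$ adapted to $Q$,
\[
\Big|\int\psi\cdot\bar h\dd\mu\Big|\lesssim\big((1+d_Q)\ell_Q^3\big)^{1/2}\alpha_Q+\int_{Q'}|F|\dd x\dd t .
\]
\end{Lem}

\prf{Lemma \ref{bal}}
Lemma \ref{osc} provides vectors $c_Q$ and numbers $\alpha_Q'$, with $\sum(\alpha'_Q)^2\lesssim1$, such that
\begin{equation}\label{cq}
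\Big|\int\psi\cdot(\bar h-c_Q)\dd\mu\Big|\lesssim(d_Q\ell^3)^{1/2}\alpha_Q'
\end{equation}
for all adapted $\psi$. By \eqref{mass2}, it remains to estimate $d_Q\ell^3|c_Q|$.

Let $\chi$ be a fixed smooth cutoff, equal to $1$ on $[0,1/8]$ and to $0$ beyond $1/4$. Put $\omega(r)=(1+r^2)^{-3/4}\chi(r/R)$, and define a matrix $\mathsf B(x)$ by $\mathsf B(x)e=\operatorname{curl}(\omega(|x|)\,e\times x)$ for $e\in\R^3$. With $r=|x|$,
\[
\mathsf B=(2\omega+r\omega')\,\Id-r\omega'\,\frac{x\otimes x}{r^2}.
\]
This matrix is symmetric and even, its columns are divergence-free, and its integral is zero. For $r\le R/8$ we have $-\frac32\omega\le r\omega'\le0$, hence $\mathsf B\ge\frac12\omega\,\Id$. Elsewhere $|\mathsf B|\le C_0R^{-3/2}$, with $C_0$ independent of $R$. By \eqref{mass},
\[
\int\mathsf B\Big(\frac{x-x_Q}\ell\Big)\dd\nu_t\ge\Big(\frac{5^{-3/4}}2-2C_0R^{-1/2}\Big)d_Q\ell\,\Id\ge\frac{d_Q\ell}{10}\,\Id ,
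\]
once $R$ is fixed large enough.

Take $0\le\sigma\in C_c^\infty(-1,1)$ with integral $1$, and let $\Psi=\sigma((t-t_Q)/\ell^2)\,\mathsf B((x-x_Q)/\ell)$. It is supported in $Q'$, and $\int\Psi\dd\mu\ge\frac1{10}d_Q\ell^3\,\Id$. We test \eqref{stokes} with its columns:
\[
\int\Psi\bar h\dd\mu=-\iint(\partial_t\Psi+\Delta\Psi)u-\iint\Psi F .
\]
By the Cauchy--Schwarz inequality in time, the first term on the right is $O(\ell^{3/2}\alpha_Q'')$, where
\[
(\alpha''_Q)^2=\ell\int_{|t-t_Q|<\ell^2}\big(|\mathsf B_\ell*u|^2+|(\Delta\mathsf B)_\ell*u|^2\big)(t,x_Q)\dd t .
\]
Lemma \ref{sq} gives $\sum(\alpha_Q'')^2\lesssim\|\nabla u\|^2_{L^2_{t,x}}$. The columns of $\Psi$ are adapted to $Q$ up to a constant factor, so \eqref{cq} applies to them. Therefore
\[
d_Q\ell^3|c_Q|\lesssim(d_Q\ell^3)^{1/2}\alpha'_Q+\ell^{3/2}\alpha_Q''+\int_{Q'}|F| ,
\]
and we take $\alpha_Q=\alpha'_Q+\alpha''_Q$.
\fin

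\subsection{Variations of the velocity inside a cell}

The first lemma says that droplets with very different velocities are seldom close to each other. It will be used in the dense cells. For $0<\delta<1$, set
\[
D_\delta(t,b)=\sup_{0<r\le1/8}\frac1r\,\nu\big\{a:\ \operatorname{dist}(X_a(t),X_b(t))\le r,\ \ \sqrt\ep\,|V_a(t)-V_b(t)|\ge\delta\big\}.
\]

\begin{Lem}\label{contact}
For all $\lambda>0$, the set $\{D_\delta>\lambda\}$ has measure $\lesssim\delta^{-2}\lambda^{-1}$ for $\mathrm dt\dd\nu$.
\end{Lem}

\prf{Lemma \ref{contact}}
Let $y=X_a-X_b$, lifted to $\R^3$. Using successive exit times, cut $[0,T]$ into
\[
N_{ab}\lesssim1+\int_0^T|y'|+\frac{\sqrt\ep}\delta\int_0^T|y''|
\]
closed intervals, on each of which $y$ varies by at most $1/4$ and $\sqrt\ep\,y'$ by at most $\delta/2$. By \eqref{ea}, $\iint N_{ab}\dd\nu\dd\nu\lesssim1/(\delta\sqrt\ep)$. In the $i$-th interval, let $t_{ab}^i$ be the first time at which $\operatorname{dist}(X_a,X_b)$ is minimal.

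Suppose that $t$ lies in this interval and that $a$ belongs to the set appearing in $D_\delta(t,b)$, for some $r$. Then $|y(t)-y(t^i_{ab})|\le2r$; on the torus this holds because the two points have the same nearest lattice point. Throughout the interval, the component of $y'$ along $y'(t)$ is at least $\delta/(2\sqrt\ep)$. Hence $|t-t^i_{ab}|\le4r\sqrt\ep/\delta$.

Let $\mathfrak m_b$ be the integral, with respect to $\nu(\mathrm da)$, of the sum of the Dirac masses at the times $t^i_{ab}$. We have shown that $D_\delta(\cdot,b)$ is at most $C\sqrt\ep/\delta$ times the maximal function of $\mathfrak m_b$. The weak type $(1,1)$ inequality gives
\[
|\{t:D_\delta(t,b)>\lambda\}|\lesssim\frac{\sqrt\ep}{\delta\lambda}\int N_{ab}\dd\nu(a).
\]
It remains to integrate in $b$.
\fin

The second lemma will be used in the light cells.

\begin{Lem}\label{shift}
Let $\ell\le\ell_0$, $0\le\tau\le4\ell^2$ and $|y|\le2R\ell$. Then
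\[
\int_0^{T-\tau}\!\!\int|v(t+\tau,x+y)-v(t,x)|^2\dd x\dd t\lesssim\sqrt\ep\,\ell^2 .
\]
\end{Lem}

\prf{Lemma \ref{shift}}
The integrand is $\lesssim\min(1,\ep|w|^2)$, where $w$ is the corresponding increment of $u$. By \eqref{stokes}, up to an error $O(\ell)$ in $L^2_{t,x}$, $w$ is equal to
\[
\varrho_\ell*(u(t+\tau)-u(t))=\int_t^{t+\tau}\varrho_\ell*\big(\Delta u+\P(\bar h\mu+F)\big)\dd s .
\]
Recall that $\P$ is bounded on $L^q$ for $1<q<\infty$, and from $L^1$ to weak $L^1$ \cite{St}. By \eqref{Fi}, the terms containing $\Delta u$ and $F_2$ are $O(\ell)$ in $L^2_{t,x}$. The term containing $F_3$ is $O(\ell^2)$ in $L^{5/4}_{t,x}$. The terms containing $\bar h\mu$ and $F_1$ are $O(\ell^2)$ in weak $L^1_{t,x}$. Their respective contributions to $\iint\min(1,\ep|w|^2)$ are $O(\ep\ell^2)$, $O((\sqrt\ep\ell^2)^{5/4})$ and $O(\sqrt\ep\ell^2)$.
\fin

\subsection{Approximation of the cutoff}

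\prf{Proposition \ref{force}}
We prove \eqref{goal}. Besides $A$ and $\delta$, we use two large integers $N$, $K$ and a number $\eta\in(0,1)$. The implicit constants do not depend on these five parameters. We write $o(1)$ for a quantity that tends to $0$ with $\ep$ when they are fixed.

\stp{Step 1: construction of the approximation.}
For each regular cell, take a smooth $0\le\chi_Q\le1$, equal to $1$ on $Q'$ and supported in $Q^*$, with $[\chi_Q]_k\lesssim1$. We attach to $Q$ a weight $\gamma_Q$ and a matrix $\theta_Q$.
\begin{itemize}
\item If $Q$ is dense, $\gamma_Q=1/N$, and $\theta_Q$ is the $\nu$-average of $\Theta_a(t_Q)$ over $\{a:X_a(t_Q)\in B(x_Q,\ell)\}$.
\item If $Q$ is light, $\gamma_Q=\ep d_Q/\eta$, and $\theta_Q$ is the Lebesgue average of $v$ over the larger box $Q^{**}=\{|t-t_Q|<2\ell^2,\ |x-x_Q|<R\ell\}$.
\end{itemize}
Let $\mathcal D_k$ and $\mathcal L_k$ be the sets of dense and light cells of generation $k$. Put
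\[
p_k=\sum_{\mathcal D_k}\gamma_Q\chi_Q,\qquad q_k=\sum_{\mathcal L_k}\gamma_Q\chi_Q .
\]
Both are at most $1/2$ when $N$ is large and $\ep$ is small. Starting from $s_0=1$ and $\zeta_0=0$, define the functions of $(t,x)$
\begin{gather*}
s_k=(1-p_k)s_{k-1},\qquad\zeta_k=(1-q_k)\zeta_{k-1}+\sum_{\mathcal L_k}\gamma_Q\chi_Q\theta_Q,\\
Z=\sum_{k=1}^ns_{k-1}\sum_{\mathcal D_k}\gamma_Q\chi_Q\theta_Q+s_n\zeta_n .
\end{gather*}
Since $\sum_ks_{k-1}p_k=1-s_n$, the functions $\zeta_k$ and $Z$ are convex combinations of $0$ and the $\theta_Q$. They are thus bounded by $\|\theta\|_\infty$. Since $[\cdot]_k\le R^{-1}[\cdot]_{k-1}$, induction on $k$ gives $[\log s_k]_k+[\zeta_k]_k\lesssim1$. In particular, $s_{k-1}$ is comparable to $s_{k-1}(z_Q)$ on $Q^*$ when $Q$ has generation $k$.

\stp{Step 2: the force against $Z$ is small.}
Writing $s_n\zeta_n$ as a telescopic sum, we find
\[
Z=\sum_k\Big(s_{k-1}\sum_{\mathcal D_k}\gamma_Q\chi_Q(\theta_Q-\zeta_{k-1})+s_k\sum_{\mathcal L_k}\gamma_Q\chi_Q(\theta_Q-\zeta_{k-1})\Big).
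\]
Hence $Z^{\mathsf T}\varphi=C\sum_Qw_Q\psi_Q$ with $\psi_Q$ adapted to $Q$. Here $w_Q=s_{k-1}(z_Q)/N$ for dense cells and $w_Q=\ep d_Q/\eta$ for light cells. By \eqref{mass2} and $n\lesssim1/\ep$,
\[
\sum_{\text{dense}}w_Qd_Q\ell_Q^3\lesssim\int\sum_ks_{k-1}p_k\dd\mu\lesssim1,\qquad\sum_{\text{light}}w_Q\ell_Q^3\lesssim\frac{\ep n}\eta\lesssim\frac1\eta .
\]
It follows that $\sum_Qw_Q^2(1+d_Q)\ell_Q^3\lesssim N^{-1}+\ep A^2\eta^{-2}$. The function $W=\sum_Qw_Q\one_{Q'}$ satisfies
\[
W\lesssim\sum_k(s_{k-1}p_k+q_k)\lesssim\frac A\eta,\qquad\iint W\dd x\dd t\lesssim\ell_0^2\sum_Qw_Q\ell_Q^3\lesssim\frac{\ell_0^2}\eta .
\]
By \eqref{Fi} and H\"older's inequality,
\[
\iint W|F|\lesssim\frac A\eta\big(\ep^{1/20}+\ell_0\ep^{-1/2}+\ell_0^{2/5}\big)=o(1).
\]
Lemma \ref{bal} and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{S2}
\Big|\iint(\varphi\cdot Zh_a)(t,X_a)\dd\nu\dd t\Big|=\Big|\int Z^{\mathsf T}\varphi\cdot\bar h\dd\mu\Big|\lesssim N^{-1/2}+o(1).
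\end{equation}

It remains to compare $Z$ with $\Theta_a$. Let $\langle\cdot\rangle$ denote the integral for $\mathrm d\nu\dd t$ over the pairs $(t,a)$ such that $a$ is already born and $z=(t,X_a(t))$ lies in the support of $\varphi$. Functions of $(t,x)$ are evaluated at $z$. We have
\begin{equation}\label{err}
\Theta_a-Z=\sum_ks_{k-1}\sum_{\mathcal D_k}\gamma_Q\chi_Q(\Theta_a-\theta_Q)+s_n(\Theta_a-\zeta_n).
\end{equation}

\stp{Step 3: the dense cells.}
Let $Q$ be dense and $z\in Q^*$. The droplets that define $\theta_Q$ have measure at least $A\ell$. By \eqref{static}, they lie in $B(X_a(t),R\ell)$ at time $t$, and their values of $\Theta$ have changed by $O(\ep^{7/20})$. Therefore
\[
|\Theta_a(t)-\theta_Q|\lesssim\delta+\ep^{7/20}+\min(1,D_\delta(t,a)/A).
\]
We apply Lemma \ref{contact} with $\lambda=A^{1/2}$. The first term of \eqref{err} then contributes $\lesssim\delta+\delta^{-2}A^{-1/2}+o(1)$ to $\langle|\Theta_a-Z|\rangle$.

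\stp{Step 4: the light cells.}
If $z$ belongs to more than $K$ dense cells, then $s_n(z)\le e^{-K/N}$. In the rest of this step, we restrict $\langle\cdot\rangle$ to the other points. For such a point, each generation $j$ falls into one of three cases.
\begin{itemize}
\item The cell of $z$ is dense. This happens at most $K$ times, and $d_j\le Rd_{j-1}$.
\item The cell is not dense and $z$ is $j$-regular. Then the cell is light, $d_j<A$ and $d_j\le2\eta q_j/\ep$.
\item The cell is not dense and $z$ is not $j$-regular. Then $d_j\le d_{j-1}/2$.
\end{itemize}
Thus every $d_j$ is at most $d^*=R^K\max(A,\|d_0\|_\infty)$, and $\ep d^*=o(1)$. We sum over $j>k$ and absorb the terms of the third kind:
\begin{equation}\label{pot}
\sum_{j>k}d_j\le(2K+1)d^*+\frac{4\eta}\ep\,\sigma_k,\qquad\sigma_k:=\sum_{j>k}q_j .
\end{equation}

Let $v_k=v*\varrho_{\ell_k}$ and $\pi_k=\prod_{j>k}(1-q_j)$. Then $\pi_0+\sum_k\pi_kq_k=1$ and $\zeta_n=\sum_k\pi_k\sum_{\mathcal L_k}\gamma_Q\chi_Q\theta_Q$. Hence $|\Theta_a-\zeta_n|\le I_1+I_2+I_3$, with
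\begin{gather*}
I_1=|\Theta_a-v_n|+|v_0|,\qquad I_2=\pi_0|v_n-v_0|+\sum_k\pi_kq_k|v_n-v_k|,\\
I_3=\sum_k\sum_{\mathcal L_k}\gamma_Q\chi_Q|v_k-\theta_Q| .
\end{gather*}

We start with $I_1$. After birth, $|\Theta_a-v|\lesssim\sqrt\ep|h_a|$. The droplets already born have speeds $\lesssim\ep^{-4/5}$, so their spatial density for $\nu$ is $\lesssim\ep^{-17/5}e^{C_1/\ep}$. On the other hand $\|v-v_n\|^2_{L^2_{t,x}}\lesssim\ell_n^2\le e^{-2C_1/\ep}$. Finally, $|v_0|\lesssim(\ep/\ell_0)^{1/2}\|u(t)\|_6$. Therefore $\langle I_1\rangle=o(1)$.

For $I_2$, put $S^2=\sum_j|v_j-v_{j-1}|^2/d_j$, which is defined $\mu$-almost everywhere. A cube of side $\ell_j$ splits into eight cubes of diameter less than $\ell_j$. The integral of $1/d_j$ over it, for $\nu_t$, is thus at most $8\ell_j$. Lemma \ref{sq}, applied with $\psi=\varrho-\varrho_R$, gives
\[
\int S^2\dd\mu\lesssim\|\nabla v\|^2_{L^2_{t,x}}\lesssim\ep .
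\]
By the Cauchy--Schwarz inequality, $|v_n-v_k|\le S(\sum_{j>k}d_j)^{1/2}$. Moreover $\pi_k\le e^{-\sigma_k}$ and $q_k=\sigma_{k-1}-\sigma_k\le1/2$, so that $\pi_0\sigma_0^{1/2}+\sum_k\pi_kq_k\sigma_k^{1/2}\lesssim1$. With \eqref{pot}, we obtain
\[
I_2\lesssim S\big((Kd^*)^{1/2}+(\eta/\ep)^{1/2}\big),\qquad\text{hence}\qquad\langle I_2\rangle\lesssim\eta^{1/2}+o(1).
\]

For $I_3$, let $Q\in\mathcal L_k$. On $Q^*$ we have $|v_k(t,x)-\theta_Q|\lesssim\ell^{-3}\int_{B(x_Q,R\ell)}|v(t,y)-\theta_Q|\dd y$. By \eqref{mass},
\[
\int\chi_Q|v_k-\theta_Q|\dd\mu\lesssim d_Q\ell^{-2}\|v-\theta_Q\|_{L^1(Q^{**})}\lesssim d_Q\ell^{1/2}\|v-\theta_Q\|_{L^2(Q^{**})} .
\]
Averaging Lemma \ref{shift} over the translations gives $\sum_{\mathcal L_k}\|v-\theta_Q\|^2_{L^2(Q^{**})}\lesssim\sqrt\ep\,\ell^2$. By \eqref{mass2}, $\sum_{\mathcal L_k}d_Q^2\ell^3\lesssim A$. Since $\gamma_Q\le\ep A/\eta$, we conclude that
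\[
\langle I_3\rangle\lesssim n\,\frac{\ep A}\eta\,A^{1/2}\ep^{1/4}=o(1).
\]

\stp{Step 5: conclusion.}
The function $\Theta_a-Z$ is bounded, and $h_a$ is bounded in $L^2(\mathrm d\nu\dd t)$ and vanishes before birth. Combining \eqref{S2} with Steps 3 and 4, we get
\[
\limsup_{\ep\to0}\Big|\iint\varphi\cdot\Theta_ah_a\dd\nu\dd t\Big|\lesssim N^{-1/2}+\big(\delta+\delta^{-2}A^{-1/2}+e^{-K/N}+\eta^{1/2}\big)^{1/2}.
\]
We let $A,K\to\infty$, and then $N\to\infty$ and $\delta,\eta\to0$. This proves \eqref{goal}.
\fin

\section{The limit of small radius and proof of Theorem \ref{T2}}

We restore the index $\ep$ and put $\rho_\ep=m_0g_\ep^\flat$.

\subsection{Convergence of the equations}

We integrate the equation for $g^\flat_\ep$ against $1$ and $\xi$, which is allowed since $(1+|\xi|^2+|u_\ep|^2)g_\ep$ is integrable. We add the second identity to \eqref{u}. This gives the equations of Proposition \ref{stab}, with $\Pi_n$ the identity and
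\begin{gather*}
r^1=\int(\xi-u_\ep)g_\ep^\flat\dd\xi,\qquad r^2=-m_0f_\ep^\sharp,\\
r^3=\int(\xi\otimes\xi-u_\ep\otimes u_\ep)g_\ep^\flat\dd\xi,\qquad r^4=F_\ep^\sharp-m_1f_\ep^\sharp .
\end{gather*}
By \eqref{enep}, Proposition \ref{split} and the Cauchy--Schwarz inequality, $r^1$, $r^2$, $r^3$ and $m_1f^\sharp_\ep$ are $O(\sqrt\ep)$ in $L^1_{t,x}$. Likewise $m_0g_\inn^\sharp$ and $m_1g^\sharp_\inn$ are $O(\sqrt\ep)$ in $L^1_x$, so the initial values converge as required. Proposition \ref{force} deals with $F^\sharp_\ep$. Conditions (i) and (ii) hold because $\rho_\ep$ and $f_\ep$ are bounded in $L^\infty_t(L^1\cap L^\infty)$.

Proposition \ref{stab} therefore provides a weak solution $(f,\rho,u)$ of the limit system, and $\rho$ is bounded. For a test function $\Phi(t,x,\xi)$,
\[
\int\Phi\,g_\ep=\iint\Phi(t,x,u_\ep)\rho_\ep\dd x\dd t+O(\sqrt\ep)\longrightarrow\iint\Phi(t,x,u)\rho\dd x\dd t ,
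\]
which is the stated convergence of $g_\ep$.

\subsection{Energy estimate}

The trace of $r^3$ shows that $M_2g_\ep\ge M_2g^\flat_\ep=\int\rho_\ep|u_\ep|^2+o(1)$ in $L^1(0,T)$. Lower semicontinuity in \eqref{enep} thus gives \eqref{en} with the factor $1$ in place of $3/2$. The missing half comes from the relaxation of the droplets just after their birth. We must show, for continuous $\phi(t)\ge0$, that
\begin{equation}\label{half}
\liminf_{\ep\to0}\frac1\ep\int\phi\,|\xi-u_\ep|^2g_\ep\ge\frac12\int\phi\,|\xi-u|^2f .
\end{equation}
Extend $f_\ep$ by $0$ to negative times. Let $\tilde g_\ep(\sigma,t)$ be the image of $f_\ep(t-\ep\sigma)$ under the flow of \eqref{g} from time $t-\ep\sigma$ to time $t$. Then $g_\ep\ge\ep\int_0^\infty\tilde g_\ep\dd\sigma$ and $0\le\tilde g_\ep\lesssim e^{3\sigma}$. Moreover,
\[
\partial_\sigma\tilde g_\ep+\ep(\partial_t+\xi\cdot\nabla_x)\tilde g_\ep+\nabla_\xi\cdot[(u_\ep-\xi)\tilde g_\ep]=0,\qquad\tilde g_\ep|_{\sigma=0}=f_\ep .
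\]
Since $u_\ep$ converges strongly, any weak-$\star$ limit $\tilde g$ solves $\partial_\sigma\tilde g+\nabla_\xi\cdot[(u-\xi)\tilde g]=0$ with value $f$ at $\sigma=0$. For a.e.\ $(t,x)$, it is therefore the image of $f$ under $\xi\mapsto u+e^{-\sigma}(\xi-u)$. Hence
\[
\int_0^\infty\!\!\int|\xi-u|^2\tilde g\dd\xi\dd\sigma=\frac12\int|\xi-u|^2f\dd\xi .
\]
The lower semicontinuity argument of Fact 3 gives \eqref{half}. This completes the proof of Theorem \ref{T2}.
\fin

\section{Appendix}

\subsection{Compensated integrability}

\begin{Lem}[Serre]\label{serre}
Let $S$ be a bounded, compactly supported field of nonnegative symmetric $4\times4$ matrices on $\R_t\times\R^3_x$, whose row-wise divergence is a finite measure. Let $D_0>0$ bound the mass of the first component of this measure, and $D_1>0$ that of the other three. Then $\int(\det S)^{1/3}\le CD_0^{1/3}D_1$.
\end{Lem}

\prf{Lemma \ref{serre}}
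Theorem 2.3 of \cite{Se}, applied in a large ball, states that $\int(\det S)^{1/3}\le C(D_0+D_1)^{4/3}$. We apply it to $M S(t/\lambda,x)M$, where $M=\operatorname{diag}(\lambda,1,1,1)$. This gives $\int(\det S)^{1/3}\le C\lambda^{-1/3}(\lambda D_0+D_1)^{4/3}$, and we choose $\lambda=D_1/D_0$.
\fin

\subsection{Two square function estimates}

The next two lemmas rest on standard arguments. The notation is that of Section 5.

\begin{Lem}\label{sq}
Let $\psi\in C^\infty_c(\R^3)$ be even, with integral zero. Let $\mathcal C_k$ be the grid of cubes of side $\ell_k$. For $w\in H^1(\Omega)$,
\[
\sum_k\ell_k\sum_{\mathsf c\in\mathcal C_k}\sup_{\mathsf c}|\psi_{\ell_k}*w|^2\le C_\psi\|\nabla w\|_2^2 .
\]
\end{Lem}

\prf{Lemma \ref{sq}}
By the embedding $H^2\subset L^\infty$ on each cube, the $k$-th term is $\lesssim\ell_k^{-2}\|(1-\ell_k^2\Delta)(\psi_{\ell_k}*w)\|_2^2$. The function $\widehat\psi$ decays rapidly and vanishes to second order at the origin. Hence
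\[
\sum_k\ell_k^{-2}(1+\ell_k^2|y|^2)^2|\widehat\psi(\ell_ky)|^2\lesssim|y|^2\sum_k\min\big(\ell_k|y|,(\ell_k|y|)^{-1}\big)^2\lesssim|y|^2,
\]
and Plancherel's formula gives the result.
\fin

\begin{Lem}\label{osc}
Let $\mu$ be any finite measure on $\R\times\Omega$, and let $h\in L^2(\mu)$. There are constants $c_Q$ and numbers $\alpha'_Q$, with $\sum_Q(\alpha_Q')^2\lesssim\|h\|^2_{L^2(\mu)}$, such that for all $\psi$ adapted to $Q$,
\[
\Big|\int\psi\,(h-c_Q)\dd\mu\Big|\lesssim\mu(Q^*)^{1/2}\alpha'_Q .
\]
\end{Lem}

\prf{Lemma \ref{osc}}
We use the classical one-third trick. For $\varsigma\in\{0,1/3\}$, the intervals $2^{-m}([0,1)+i+(-1)^m\varsigma)$, $i\in\mathbb Z$, form nested partitions of $\R$. Any interval shorter than $2^{-m}/3$ lies in an interval of level $m$ of one of these two systems. Taking level $2m$ in time and level $m$ in each space variable, we obtain sixteen filtrations of $\R\times\Omega$.

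Each $Q^*$ lies in a box $\widetilde Q$ of one of these filtrations, of a level $m$ such that $2^{-m}$ is comparable to $\ell_Q$. A given box is used by a bounded number of cells. Let $\Delta_i=\mathbb E_{i+1}h-\mathbb E_ih$ be the martingale differences of $h$, for this filtration and the measure $\mu$. Let $c_Q$ be the value of $\mathbb E_mh$ on $\widetilde Q$. Then $h-c_Q=\sum_{j\ge0}\Delta_{m+j}$ in $L^2(\widetilde Q,\mu)$.

On each box of level $m+j$, the function $\Delta_{m+j}$ has mean zero. We may thus subtract from $\psi$ one of its values on that box, and we choose the value $0$ if the box is not contained in $Q^*$. What remains is $O(2^{-j})$ and vanishes outside $Q^*$. The stated inequality follows, with
\[
\alpha'_Q=\sum_{j\ge0}2^{-j}\|\Delta_{m+j}\|_{L^2(\widetilde Q,\mu)} .
\]
The bound on $\sum_Q(\alpha'_Q)^2$ follows from the Cauchy--Schwarz inequality and the orthogonality of the $\Delta_i$.
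\fin

\begin{thebibliography}{99}\small

\bibitem{AMS} J.-P. Adogbo, P. B. Mucha, M. Szlenk, Inhomogenous Navier--Stokes equations with unbounded density, arXiv:2411.05438.

\bibitem{AB} O. Anoshchenko, A. Boutet de Monvel-Berthier, The existence of the global generalized solution of the system of equations describing suspension motion, \emph{Math. Methods Appl. Sci.} 20 (1997).

\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

\bibitem{BD} C. Bardos, P. Degond, Global existence for the Vlasov--Poisson equation in 3 space variables with small initial data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985).

\bibitem{BDM} S. Benjelloun, L. Desvillettes, A. Moussa, Existence theory for the kinetic-fluid coupling when small droplets are treated as part of the fluid, \emph{J. Hyperbolic Differ. Equ.} 11 (2014); arXiv:1303.6527.

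\bibitem{BDGM} L. Boudin, L. Desvillettes, C. Grandmont, A. Moussa, Global existence of solutions for the coupled Vlasov and Navier--Stokes equations, \emph{Differential Integral Equations} 22 (2009).

\bibitem{CDL} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008).

\bibitem{De} B. Desjardins, Global existence results for the incompressible density-dependent Navier--Stokes equations in the whole space, \emph{Differential Integral Equations} 10 (1997).

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).

\bibitem{FLQW} Z. Fang, J. Li, K. Qi, H. Wen, A quantitative hydrodynamic limit for the Vlasov--Fokker--Planck/Navier--Stokes system in the fine particle regime, arXiv:2610.21119.

\bibitem{GJV} T. Goudon, P.-E. Jabin, A. Vasseur, Hydrodynamic limit for the Vlasov--Navier--Stokes equations. II. Fine particles regime, \emph{Indiana Univ. Math. J.} 53 (2004).

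\bibitem{HM} D. Han-Kwan, D. Michel, On hydrodynamic limits of the Vlasov--Navier--Stokes system, \emph{Mem. Amer. Math. Soc.} (2024); arXiv:2103.06668.

\bibitem{HMM} D. Han-Kwan, A. Moussa, I. Moyano, Large time behavior of the Vlasov--Navier--Stokes system on the torus, \emph{Arch. Ration. Mech. Anal.} 236 (2020).

\bibitem{Ho} R. M. H\"ofer, The inertialess limit of particle sedimentation modeled by the Vlasov--Stokes equations, \emph{SIAM J. Math. Anal.} 50 (2018).

\bibitem{LW} J. Li, H. Wen, Global hydrodynamic limit of the incompressible Navier--Stokes/Vlasov--Fokker--Planck system with large data, arXiv:2610.25696.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018); arXiv:1705.00331.

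\bibitem{Si} J. Simon, Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure, \emph{SIAM J. Math. Anal.} 21 (1990).

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Wa} Z. Wang, A critical density estimate for the Vlasov--Poisson system: energy conservation and moment propagation, arXiv:2607.26840.

\end{thebibliography}

\end{document}
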